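\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{epigraph}

\title[Isotopes of Brown Algebras over Arbitrary Rings]{Isotopes of Brown Algebras over Arbitrary Rings: Torsors, Dimension Bounds and Zero-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bStr}{\mathbf{Str}}
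\newcommand{\bSpin}{\mathbf{Spin}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\begin{abstract} We realize all isotopes of any Brown algebra over any commutative ring as twists by a torsor, and describe homogeneous spaces of type $\E_7/\E_6$ without inverting 2 or 3. Isotopes of the split Brown algebra are shown to be determined by a quadratic \'etale algebra in dimension at most 3, and those parametrized by $\E_7/\E_6$ to be split in dimension at most 4. Both bounds are optimal. On a smooth affine fivefold over an algebraically closed field, we classify the latter isotopes by the Chow group of zero-cycles modulo sign.
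\end{abstract}
\maketitle

\setlength\epigraphwidth{.72\textwidth}
\epigraph{``Whenever you have to do with a structure-endowed entity $\Sigma$ try to determine its group of automorphisms\dots''}{Hermann Weyl, \textit{Symmetry}}

\section{Introduction}

An exceptional algebra often carries a coarser structure with a larger group of symmetries. The quotient of the two groups then measures how far the coarser structure is from determining the algebra. For octonion algebras and their norms over rings, this principle was put to work by Gille \cite{Gil} and by Alsaody and Gille \cite{AG}. For a Brown algebra, the coarser structure is a Freudenthal triple system, and the groups are of type $\E_6$ and $\E_7$.

The latter case was treated by Alsaody in \cite{Als}. Suppose that 6 is invertible and that the Brown algebra $B$ has a skew-symmetric element with invertible square. He showed that the invariance group of the triple system is an $\E_6$-torsor over the sphere $q=1$ of a quartic form, and that twisting $B$ by its fibres produces the isotopes attached to the points of this sphere \cite[Theorem 5.2]{Als}. By a homotopy argument he deduced that, over a smooth $\C$-ring of dimension 55, the split Brown algebra has such an isotope that is not split. This leaves three questions.
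\begin{enumerate}
\item Does the correspondence between isotopes and torsors hold over every ring, for every Brown algebra and for all its isotopes?
\item In which dimension do the new isotopes of the split algebra first appear?
\item Can they be classified in that dimension?
\end{enumerate}

Theorem \ref{Ttwist} and Corollary \ref{Cquot} answer the first question in the affirmative. When 2 is not invertible, the sphere has to be replaced by another model of $\E_7/\E_6$.

For the second question, we attach to each Brown algebra a quadratic \'etale subalgebra, its \emph{diagonal}. The isotopes of the split algebra that come from $\E_7/\E_6$ are those with split diagonal. We prove that they are split over every noetherian ring of dimension at most 4 (Theorem \ref{Tlow}), and give counterexamples of dimension 5 over every prime field (Corollary \ref{Cfive}). Arbitrary isotopes of the split algebra are determined by their diagonals in dimension at most 3, and in dimension 4 for affine algebras over algebraically closed fields. This fails on the real 4-sphere (Proposition \ref{Preal}).

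The third question is answered by Theorem \ref{Tchow}: over a smooth domain $R$ of dimension 5 over an algebraically closed field of any characteristic, the isotopes of the split algebra with split diagonal are classified by $\CH_0(R)/\{\pm1\}$. We do not classify the isotopes with non-split diagonal in dimension 5.

Isotopes of structurable algebras go back to Allison and Hein \cite{AH}. The recent work of Alsaody and Desmet \cite{AD} studies structure groups of Brown algebras over rings and proceeds to type $\E_8$. Both papers assume that 6 is invertible. Over arbitrary rings, Garibaldi, Petersson and Racine \cite{GPR} determined the invariance group of a Freudenthal triple system, and this is our starting point. Smet \cite{Sme1,Sme2} constructed structurable algebras of skew-dimension one over arbitrary rings, and related a quartic norm to invertibility in an associated unipotent group; Proposition \ref{Pinv} is close to that result. The bound 4 is the counterpart of surjective $K_1$-stability for $\E_6\subset\E_7$, studied by Stein and Plotkin \cite{Ste,Plo}, and our normal forms follow those of \cite{Bro} over fields and \cite{Kru} over $\Z$. The classification in dimension 5 rests on a theorem of Murthy \cite{Mur} and on homotopy invariance of torsors \cite{AHW1}. For octonion algebras, classifications in low dimension were obtained by Asok, Hoyois and Wendt \cite{AHW2}.

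Section 2 collects definitions and known facts. Section 3 determines the structure group and the automorphism group of a Brown algebra, and Section 4 identifies isotopes with twists. The upper bounds on dimension are proved in Section 5. Section 6 contains the counterexamples and the classification.

\subsection*{Notation} Throughout, $R$ is a unital commutative ring, and an $R$-ring is a unital, commutative and associative $R$-algebra. Schemes are written in boldface. Torsors, quotients and the word ``locally'' refer to the fppf-topology. Isomorphisms of algebras with involution respect the involutions. We write $d(R)\le d$ if the maximal spectrum of $R$ is a noetherian space of dimension at most $d$. This holds if $R$ is noetherian of Krull dimension at most $d$.

\section{Basic Notions}

\subsection{The Split Albert Algebra}
Let $A$ be the split Albert algebra over $R$, with norm $N$, adjoint $\sharp$, cross product $\times$ and non-degenerate bilinear trace $T$. The form $T(a,b\times c)$ is symmetric, $T(a^\sharp,c)$ is the derivative of $N$ at $a$ in the direction $c$, and the following identities hold \cite{GPR2}:
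\begin{gather}
a^{\sharp\sharp}=N(a)a,\qquad T(a,a^\sharp)=3N(a),\qquad a\times(a^\sharp\times c)=N(a)c+T(a,c)a^\sharp,\label{EA1}\\
\begin{aligned}(a\times c)^\sharp&=T(a^\sharp,c)c+T(a,c^\sharp)a-a^\sharp\times c^\sharp,\\
N(a\times c)&=T(a^\sharp,c)T(a,c^\sharp)-N(a)N(c).\end{aligned}\label{EA2}
\end{gather}
An element of $A$ is a hermitian matrix with diagonal entries $\alpha_i\in R$ and split octonion entries $c_i$, $i=1,2,3$. We denote the diagonal idempotents by $E_i$. For $\nu\in R^*$, the map
\[\rho_\nu:(\alpha_1,\alpha_2,\alpha_3;c_1,c_2,c_3)\mapsto(\nu\alpha_1,\nu\alpha_2,\nu^{-1}\alpha_3;c_1,c_2,\nu c_3)\]
multiplies $N$ by $\nu$. The submodule $A_0$ given by $\alpha_1=0$ and $c_2=c_3=0$ has rank 10, and $w\mapsto N(E_1+w)$ is a hyperbolic quadratic form on it. The inverse transpose of a map $\rho$ with respect to $T$ is denoted by $\rho^\dagger$.

\subsection{Brown Algebras}
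The \emph{split Brown algebra} $B^s$ consists of the quadruples $x=(r,a,b,s)\in R\times A\times A\times R$, with involution $x^*=(s,a,b,r)$ and product
\[xx'=\big(rr'+T(a,b'),\ ra'+s'a+b\times b',\ r'b+sb'+a\times a',\ ss'+T(a',b)\big).\]
We put $e=(1,0,0,0)$, $f=(0,0,0,1)$ and $j=e-f$. Thus $1=e+f$, and the map $L:x\mapsto jx=(r,a,-b,-s)$ has square $\Id$. The map $\sigma:x\mapsto(s,b,a,r)$ is an automorphism of $B^s$. So is $x\mapsto(r,\rho a,\rho^\dagger b,s)$ for each isometry $\rho$ of $N$. The latter maps form a split simply connected group $\bH$ of type $\E_6$ \cite{GPR}.

A \emph{Brown algebra} is an algebra with involution $B$ that is locally isomorphic to $B^s$. We set
\[V_{x,y}z=\{x,y,z\}=(xy^*)z+(zy^*)x-(zx^*)y,\qquad [x,y]=xy^*-yx^*.\]
In $B^s$ we have $[x,x']=\langle x,x'\rangle j$ for the non-degenerate alternating form
\[\langle x,x'\rangle=rs'-r's+T(a,b')-T(a',b).\]
By descent, $[x,y][z,w]$ lies in $R1=R$ in any Brown algebra.

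\begin{Def} An \emph{isotopy} $B'\to B$ of Brown algebras is a pair $(\varphi,\psi)$ of linear bijections with $\varphi\{x,y,z\}=\{\varphi x,\psi y,\varphi z\}$. If one exists, $B'$ is an \emph{isotope} of $B$. The first components of the isotopies from $B$ to itself form the \emph{structure group} $\bStr(B)$. A \emph{conjugate inverse} of $u\in B$ is an element $v$ with $V_{u,v}=\Id$.
\end{Def}

\subsection{The Split Freudenthal Triple System}
On $B^s$, put
\[q_2(x)=rs-T(a,b),\quad q_4(x)=rN(a)+sN(b)-T(a^\sharp,b^\sharp),\quad q=q_2^2+4q_4.\]
Over $\Z$, let $2\Theta$ be the full linearization of $q$. It is known (see \cite{Gar} and \cite[2.4]{Als}) that
\begin{equation}\label{ETheta}
2\langle w,\{x,jy,z\}\rangle=\Theta(w,x,y,z)+\langle w,x\rangle\langle y,z\rangle+\langle w,y\rangle\langle x,z\rangle+\langle w,z\rangle\langle y,x\rangle.
\end{equation}
The split Freudenthal triple system of \cite[Section 16]{GPR} is given by $\langle\,,\rangle$ and a 4-linear form $\Psi$, where $2\Psi$ is the right hand side of \eqref{ETheta} up to the signs of the last three terms. Thus $\Psi$ differs from $\langle w,\{x,jy,z\}\rangle$ by an integral combination of those terms. The invariance group $\bG$ of the system is therefore, over any ring, the stabilizer of $\langle\,,\rangle$ and $\{x,jy,z\}$.

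By \cite{GPR}, $\bG$ is a simple, simply connected group scheme of type $\E_7$ over $\Z$. Being flat, it preserves $q$. We recall its standard description (see also \cite{Bro}). It is split, and $B^s$ is its minuscule module, with highest weight vector $e$. It contains
\begin{align*}
h_\nu&:x\mapsto(\nu^{-1}r,\ \rho_\nu a,\ \rho_\nu^\dagger b,\ \nu s),\\
\eta_c&:x\mapsto\big(r,\ a+b\times c+rc^\sharp,\ b+rc,\ s+T(a,c)+T(b,c^\sharp)+rN(c)\big)
\end{align*}
and $\eta'_c=\sigma\eta_c\sigma$, for $\nu\in R^*$ and $c\in A$. The vector groups $\eta_A$ and $\eta'_A$ are the unipotent radicals of opposite parabolic subgroups, whose common Levi subgroup is generated by $\bH$ and the $h_\nu$. Let $\bY$ be the orbit of $e$, so that $\bY(R)$ consists of the elements that are locally of the form $ge$ with $g$ in $\bG$.

\begin{Lma}\label{Lcell} If $x=(1,a,b,s)\in\bY(R)$, then $x=\eta_b(e)$.
\end{Lma}

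\begin{proof} The equations $ra=b^\sharp$ and $r^2s=N(b)$ hold for all multiples of $\eta_c(e)=(1,c^\sharp,c,N(c))$. Hence they hold for $ge$ when $g$ is in the big cell. This cell is schematically dense in $\bG$, so they hold on $\bY$.
\end{proof}

\section{Structure Groups and Automorphism Groups}

\subsection{The Split Case} We abbreviate $\bStr(B^s)$ to $\bStr$.

\begin{Prp}\label{Pstr} Each $\varphi$ in $\bStr$ multiplies $\langle\,,\rangle$ by a unit $\mu(\varphi)$ and $q$ by $\mu(\varphi)^2$. It belongs to a unique isotopy $(\varphi,\widehat\varphi)$, and $\widehat\varphi=\mu(\varphi)^{-1}L\varphi L$. Moreover $\ker\mu=\bG$, and $\bStr=\bG_{\mathrm m}\cdot\bG$ is a reductive group scheme.
\end{Prp}

\begin{proof} Let $(\varphi,\psi)$ be an isotopy. Since $\{x,y,z\}-\{z,y,x\}=\langle x,z\rangle jy$, we have
\[\langle x,z\rangle\varphi L=\langle\varphi x,\varphi z\rangle L\psi.\]
Taking $(x,z)=(e,f)$ gives $\varphi L=\mu L\psi$ with $\mu=\langle\varphi e,\varphi f\rangle$, which must be a unit. It follows that
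\begin{equation}\label{Esim}
\langle\varphi x,\varphi z\rangle=\mu\langle x,z\rangle\qquad\text{and}\qquad\{\varphi x,j\varphi y,\varphi z\}=\mu\varphi\{x,jy,z\}.
\end{equation}
Conversely, \eqref{Esim} implies that $(\varphi,\mu^{-1}L\varphi L)$ is an isotopy. Thus $\ker\mu=\bG$. A scalar $\nu$ has multiplier $\nu^2$, so each $\varphi$ is locally a scalar times an element of $\bG$. The remaining claims follow.
\end{proof}

Over a torsion-free ring, \eqref{ETheta} shows that a linear bijection multiplying $\langle\,,\rangle$ by $\mu$ and $q$ by $\mu^2$ satisfies \eqref{Esim}. By base change, $\bStr$ therefore contains $L$ and
\[\tau_\nu:x\mapsto(\nu^{-1}r,\nu a,b,\nu^2s).\]
We have $\mu(\tau_\nu)=\nu$ and $\mu(L)=\mu(\sigma)=-1$. In particular, $\varphi\mapsto\widehat\varphi$ is an involution of $\bStr$.

The stabilizer of $1$ in $\bG$ is not flat over $\Z$ (Remark \ref{Rtwo}). Its stabilizer in $\bStr$ is smooth, and this lets us deduce characteristics 2 and 3 from characteristic 0.

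\begin{Thm}\label{Taut} The stabilizer of $1$ in $\bStr$ is $\bAut(B^s)$, and it equals $\bH\rtimes\Z/2\Z$, where $\Z/2\Z$ is generated by $\sigma$. The map $\Pi:\varphi\mapsto\varphi(1)$ is smooth, and its image is the open subscheme of the affine space $B^s$ where $q$ is invertible.
\end{Thm}

\begin{proof} We may assume that $R=\Z$. Differentiating $\eta_c(1)$, $\eta'_c(1)$, $h_\nu(1)$ and $\tau_\nu(1)$ gives the vectors
\[(0,0,c,0),\quad(0,c,0,0),\quad(-1,0,0,1),\quad(-1,0,0,2),\]
which span $B^s$ over $\Z$. By equivariance, the differential of $\Pi$ is surjective at every geometric point. Hence $\Pi$ is smooth, and the stabilizer $\bH'$ of $1$ is smooth over $\Z$. It contains $\bAut(B^s)$, which contains the closed subscheme $\bH\sqcup\bH\sigma$.

Let $\varphi\in\bH'(\overline\Q)$. Then $\mu(\varphi)^2=q(1)=1$. Composing with $\sigma$ if necessary, assume that $\varphi\in\bG(\overline\Q)$. Then $\varphi$ fixes $\{1,j,1\}=-3j$, hence $e$ and $f$. So it commutes with $x\mapsto-\{e,jf,x\}=(2r,0,b,-s)$, and stabilizes both copies of $A$. As it preserves $\langle\,,\rangle$ and $q$, it lies in $\bH(\overline\Q)$. Thus $\bH'$ and $\bH\sqcup\bH\sigma$ have the same generic fibre. Since $\bH'$ is flat, they are equal.

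It remains to find the orbit $O$ of $1$ over an algebraically closed field. It is open, and it is affine because the stabilizer has reductive identity component \cite{Ric}. Its complement contains $0$, and is therefore the zero set of a non-constant square-free polynomial $F$. The group $\bStr$ preserves $F$ up to a character. Hence $F$ is $\bG$-invariant and homogeneous, say of degree $m$. Then $F^4/q^m$ is constant on $O$, so $F$ and $q$ have the same zeros.
\end{proof}

\subsection{The General Case}
By Theorem \ref{Taut}, the form $q$ and the subalgebra $Re\oplus Rf$ are stable under $\bAut(B^s)$. By descent, every Brown algebra $B$ thus has a quartic form $q$ with $q(1)=1$, and a quadratic \'etale subalgebra $K(B)$, which we call its \emph{diagonal}. We write $\bB^\times$ for the scheme of elements of $B$ at which $q$ is invertible.

Likewise, $\bStr(B)$ has a character $\mu$, determined by $[\varphi x,\varphi y]=\mu(\varphi)[x,y]$. Its kernel $\bG_B$ is simply connected of type $\E_7$. In the setting of \cite{Als}, it is the invariance group of the triple system of $B$. The group $\bH_B=\bAut(B)^\circ$ is simply connected of type $\E_6$, and restriction identifies $\bAut(B)/\bH_B$ with $\bAut(K(B))=\Z/2\Z$.

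\section{Isotopes as Twists}

Let $B$ be any Brown algebra over any ring $R$. By Theorem \ref{Taut} and descent, each $u\in\bB^\times(R)$ is locally of the form $\varphi(1)$ with $\varphi$ in $\bStr(B)$.

\begin{Prp}\label{Pinv} An element $u\in B$ has a conjugate inverse if and only if $q(u)\in R^*$. The conjugate inverse $\widehat u$ is then unique, and its conjugate inverse is $u$.
\end{Prp}

\begin{proof} First let $B=B^s$, $u=(1,a,0,s)$ and $v=(r',a',b',s')$, and suppose that $V_{u,v}=\Id$. Evaluating at $e$, at $f$ and at $(0,c,0,0)$ gives, respectively,
\begin{gather}
2s'-sr'=1,\qquad sb'+a\times a'=0,\label{EV1}\\
r'a+a'=0,\qquad 2sr'-s'+T(a,b')=1,\label{EV2}\\
(sr'+T(a,b'))c+T(c,b')a-(a\times c)\times b'=c.\label{EV3}
\end{gather}
For $u=1$ these force $v=1$, and indeed $V_{1,1}=\Id$. Since $V_{\varphi x,\widehat\varphi y}=\varphi V_{x,y}\varphi^{-1}$, the element $\varphi(1)$ has the unique conjugate inverse $\widehat\varphi(1)$, and vice versa. By descent, this proves everything except that $q(u)\in R^*$ is necessary.

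For this we may assume that $R$ is an algebraically closed field. As $u\neq0$ and $B^s$ is an irreducible $\bG$-module, we can move $u$ by $\bStr$ so that $r=1$, and then by $\eta_{-b}$ to the above form. Pairing \eqref{EV3} with $a^\sharp$ and using \eqref{EA1} gives $2N(a)b'=(1-sr')a^\sharp$. By \eqref{EV1} and \eqref{EV2}, $sb'=2r'a^\sharp$. Hence
\[q(u)b'=(s^2+4N(a))b'=2a^\sharp.\]
Suppose that $q(u)=0$. In characteristic 2 we get $s=0$, contradicting \eqref{EV1}. Otherwise $a^\sharp=0$, so $N(a)=0$ and $s=0$. Then $s'=\frac12$ and $T(a,b')=\frac32$. Now \eqref{EV3} with $c=a$ reads $3a=a$. Thus $a=0$, and \eqref{EV3} says that every $c\in A$ is zero, which is absurd.
\end{proof}

Put $x\circ y=\{x,1,y\}=xy+y(x-x^*)$. Direct expansion gives
\begin{equation}\label{Erec}
x^*=2x-x\circ1,\qquad xy=x\circ y-y\circ(x-x^*)+[x,1][y,1].
\end{equation}
This leads to a definition of principal isotopes with no division by 2 or 3.

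\begin{Def} For $u\in\bB^\times(R)$, let $B^{[u]}$ be the module $B$ with the operations
\[x^\star=2x-\{x,\widehat u,u\},\qquad x\bullet y=\{x,\widehat u,y\}-\{y,\widehat u,x-x^\star\}+\frac{[x,u][y,u]}{q(u)}\,u.\]
\end{Def}

\begin{Thm}\label{Ttwist} Let $B$ be a Brown algebra over an arbitrary ring $R$. The map $\Pi:\bStr(B)\to\bB^\times$, $\varphi\mapsto\varphi(1)$, is an $\bAut(B)$-torsor. Let $\bE^u$ be its fibre at $u\in\bB^\times(R)$.
\begin{enumerate}
\item The map $(\varphi,x)\mapsto\varphi(x)$ induces an isomorphism from the twist $\bE^u\wedge B$ onto $B^{[u]}$. In particular, $B^{[u]}$ is a Brown algebra, with unity $u$ and circle product $\{x,\widehat u,y\}$.
\item The isomorphisms $B^{[u]}\to B^{[u']}$ are the elements of $\bStr(B)(R)$ mapping $u$ to $u'$.
\item Up to isomorphism, the algebras $B^{[u]}$ are precisely the isotopes of $B$.
\end{enumerate}
\end{Thm}

\begin{proof} That $\Pi$ is a torsor follows from Theorem \ref{Taut} by descent. Let $\varphi\in\bE^u(S)$ for an $R$-ring $S$, and put $\mu=\mu(\varphi)$. Then $\widehat u=\widehat\varphi(1)$, and
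\[\varphi(x\circ y)=\{\varphi x,\widehat u,\varphi y\},\qquad[\varphi x,u]=\mu[x,1],\qquad q(u)=\mu^2.\]
By \eqref{Erec}, $\varphi$ is an isomorphism $B\otimes S\to B^{[u]}\otimes S$. The map in (1) is constant on $\bAut(B)$-orbits, so it is defined on the twist. It is locally an isomorphism, which proves (1).

For (2), choose locally $\varphi$ in $\bE^u$ and $\varphi'$ in $\bE^{u'}$. A linear map $\chi$ is an isomorphism $B^{[u]}\to B^{[u']}$ if and only if $\varphi'^{-1}\chi\varphi$ is an automorphism of $B$. By Theorem \ref{Taut}, this means that it lies in $\bStr(B)$ and fixes $1$.

For (3), note that $\widehat\gamma=\gamma$ for automorphisms $\gamma$. Hence the maps $\widehat\varphi\varphi^{-1}$, for $\varphi$ in $\bE^u$, descend to a map $\psi$, and $(\Id,\psi)$ is an isotopy $B^{[u]}\to B$. Conversely, let $(\varphi,\psi):B'\to B$ be an isotopy and put $u=\varphi(1)$. Locally we may identify $B'$ with $B$, so that $\varphi$ lies in $\bStr(B)$. Thus $q(u)\in R^*$, and $\varphi$ is an isomorphism $B'\to B^{[u]}$.
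\end{proof}

When $6\in R^*$, part (1) shows that $B^{[u]}$ is the algebra $B^{(\widehat u)}$ of \cite{Als}. We now pass to the quotient of type $\E_7/\E_6$. Let $\widetilde\bB^\times$ be the \'etale double cover of $\bB^\times$ formed by the pairs $(u,\gamma)$, where $\gamma:K(B)\to K(B^{[u]})$ is an isomorphism. Let $\bX_B$ be the subscheme where $[\gamma x,\gamma y]=[x,y]$ for all $x,y$ in $K(B)$.

\begin{Cor}\label{Cquot} Let $B$ be a Brown algebra over an arbitrary ring $R$.
\begin{enumerate}
\item The map $\bG_B\to\bX_B$, $\varphi\mapsto(\varphi(1),\varphi|_{K(B)})$, is an $\bH_B$-torsor. The twist of $B$ by its fibre at $(u,\gamma)$ is $B^{[u]}$.
\item If $2\in R^*$, then $(u,\gamma)\mapsto u$ identifies $\bX_B$ with the sphere $q=1$.
\item If $B=B^s$, then $K(B^{[u]})\simeq R[\theta]/(\theta^2-q_2(u)\theta-q_4(u))$, and
\[\bX_B\simeq\{(u,\theta)\in\mathbb A^{56}\times\mathbb A^1\mid q_2(u)=2\theta-1,\ q_4(u)=\theta-\theta^2\}.\]
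\end{enumerate}
\end{Cor}

\begin{proof} Since $\bAut(B)/\bH_B=\bAut(K(B))$, the theorem identifies $\bStr(B)/\bH_B$ with $\widetilde\bB^\times$. The character $\mu$ becomes a function on $\widetilde\bB^\times$, and $\bX_B$ is given by $\mu=1$. This proves (1). We have $\mu^2=q(u)$, and the deck transformation changes the sign of $\mu$. If $2\in R^*$, then $\widetilde\bB^\times$ is therefore the double cover $\mu^2=q(u)$, whence (2).

For (3) we work over $\Z$. The equation $\theta^2-q_2\theta-q_4=0$ has discriminant $q$, so it defines an \'etale double cover of $\bB^\times$. Over $\Z[\frac12]$ this cover is isomorphic to $\widetilde\bB^\times$, via $\mu=2\theta-q_2$. The isomorphism extends over $\Z$, as both covers are the normalization of $\bB^\times$ in the same algebra. Taking the fibre at $u$, or setting $\mu=1$, gives the two claims.
\end{proof}

\begin{Rk}\label{Rtwo} Part (2) fails in characteristic 2. There $q-1=(q_2-1)^2$, so the sphere is not reduced. Also $\mu(\sigma)=1$, so the stabilizer of $1$ in $\bG$ is $\bH\rtimes\Z/2\Z$. Accordingly, Theorem 3.6 of the arXiv version of \cite{Als} needs the hypothesis $2\in R^*$.
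\end{Rk}

\begin{Rk}\label{RX} From now on $B=B^s$ and $\bX=\bX_B$. We view a point of $\bX(R)$ as the pair $(x,y)=(\gamma e,\gamma f)$, which is locally of the form $(ge,gf)$ with $g$ in $\bG$. Its isotope $B^{[x+y]}$ has split diagonal. Conversely, every isotope with split diagonal arises in this way, since a suitable $\tau_\nu$ moves any point of $\widetilde\bB^\times(R)$ into $\bX(R)$.
\end{Rk}

\section{Isotopes in Low Dimension}

\subsection{General Position}
Let $M$ be one of the minuscule modules $B^s$, $A$ and $A_0$, under the groups $\bG$, $\bH$ and $\bSpin_{10}$, respectively. Here $\bSpin_{10}\subset\bH$ is the derived group of a Levi subgroup and fixes $E_1$. We take $e$, $E_1$ and $E_2$ as highest weight vectors, and write $x_\lambda$ for the coordinates of $x\in M$ in the standard weight basis. The root element $g_\alpha(t)$ adds $\pm tx_\lambda$ to $x_{\lambda+\alpha}$ whenever $\lambda$ and $\lambda+\alpha$ are weights, and changes nothing else. A product of root elements is called \emph{elementary}.

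The \emph{depth} of a weight is the height of its difference from the highest weight. For unimodular $x$ and a maximal ideal $\m$, let $\delta_x(\m)$ be the least depth of a weight $\lambda$ with $x_\lambda\notin\m$. The set $F_m(x)=\{\m\mid\delta_x(\m)\geq m\}$ is closed.

\begin{Lma}\label{Lgen} Let $d(R)\le d$ and let $x\in M$ be unimodular. There is an elementary $g$ such that $\dim F_m(gx)\le d-m$ for $m\le d$, and $F_{d+1}(gx)=\emptyset$.
\end{Lma}

\begin{proof} Assume that the bound holds for $x$ for all $m\le c$, where $0\le c\le d$. We shall achieve it for $m=c+1$ as well. Call an irreducible closed set $C$ \emph{critical} if $C\subseteq F_m(x)$ and $\dim C=d-m$ for some $m\le c$. It is then a component of $F_m(x)$, so there are finitely many critical sets. Let $\delta_x(C)$ be the minimum of $\delta_x$ on $C$. It is attained on a dense open subset, and it equals $m$ if $m<c$. The bound holds for $c+1$ precisely when the \emph{defect}
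\[\sum(\delta_x(C)-c),\]
summed over the critical sets of dimension $d-c$, is zero.

Suppose that $C_0$ contributes a positive term, and choose $\m_0\in C_0$ with $\delta_x(\m_0)=\delta_x(C_0)$. No other critical set $C$ is contained in $C_0$, so we can choose $\m_C\in C\setminus C_0$ with $\delta_x(\m_C)=\delta_x(C)$. Take $\lambda$ of depth $\delta_x(\m_0)>0$ with $x_\lambda\notin\m_0$, and a simple root $\alpha$ such that $\lambda+\alpha$ is a weight. Take $t\equiv1\bmod\m_0$ lying in every $\m_C$, and put $x'=g_\alpha(t)x$. Then
\[\delta_{x'}(\m_0)<\delta_x(\m_0),\qquad\delta_{x'}(\m_C)=\delta_x(\m_C),\qquad F_{m+1}(x')\subseteq F_m(x),\]
the inclusion holding because $\alpha$ is simple.

Let $m\le c$, and let $C\subseteq F_{m+1}(x')$ be irreducible and closed, of dimension at least $d-m$. By the inclusion, $C$ is critical for $x$. If $m<c$, then $\delta_{x'}(\m_C)=m$, a contradiction. Thus $x'$ satisfies the bounds up to $c$. The case $m=c$ shows that every set contributing to the defect of $x'$ is critical for $x$. No contribution has grown, and that of $C_0$ has dropped. We conclude by induction on the defect.
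\end{proof}

Let $n=5$ if $M=B^s$, and $n=4$ otherwise. The weight diagram of $M$ has a single weight $\lambda_i$ of depth $i-1$ for each $i\le n$, and two weights of depth $n$. Let $\lambda_{n+1}$ be one of these, and write $x_i=x_{\lambda_i}$. The differences $\lambda_i-\lambda_k$ are roots. Their root groups generate a subgroup $\mathbf{SL}_{n+1}$, which acts on $(x_1,\dots,x_{n+1})$ in the standard way.

\begin{Cor}\label{Cpivot} If $d(R)\le n-1$, every unimodular $x\in M$ can be moved by an elementary transformation so that $x_1=1$.
\end{Cor}

\begin{proof} By the lemma we may assume that $(x_1,\dots,x_n)$ is unimodular. Elementary operations then give first $x_{n+1}=1$, and next $x_1=1$.
\end{proof}

\subsection{Normal Forms}
Call two elements of $B^s$ \emph{equivalent} if they lie in the same $\bStr(R)$-orbit. If $c^\sharp=0$ and $N(c)=0$, then $\eta'_c(1,a,0,s)=(1,a+sc,a\times c,s)$. Applying $\eta_{-a\times c}$ and using \eqref{EA2}, we obtain the equivalence
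\begin{equation}\label{Emove}
(1,a,0,s)\sim\big(1,\ a+(s-T(a^\sharp,c))c,\ 0,\ s-2T(a^\sharp,c)\big).
\end{equation}
This applies in particular when $c$ is a multiple of a weight vector of $A$.

\begin{Lma}\label{Lstep} Assume that $d(R)\le3$, or that $R$ is finitely generated of dimension $4$ over an algebraically closed field $k$. Let $(M,a_0)$ be $(A,0)$ or $(A_0,E_1)$. Every $(1,a_0+w,0,s)\in\bB^\times(R)$ with $w\in M$ is equivalent to an element of the same form with $w_1=1$.
\end{Lma}

\begin{proof} Put $P(w)=N(a_0+w)$, so that $s^2+4P(w)$ is a unit. Each monomial of $P$ is a product of at least two distinct coordinates. For a weight $\lambda$ of $M$ and $t\in R$, \eqref{Emove} gives the move
\[w_\lambda\mapsto w_\lambda+(s-t\,\partial_\lambda P(w))t,\qquad s\mapsto s-2t\,\partial_\lambda P(w),\]
which fixes the other coordinates of $w$. Modulo those other coordinates, $P(w)$ and $\partial_\lambda P(w)$ vanish and $s$ is a unit. So one move makes $w$ unimodular. If $d(R)\le3$, Corollary \ref{Cpivot} finishes the proof.

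In the other case, Lemma \ref{Lgen} lets us assume that $w_1,\dots,w_4$ have a finite set $\Sigma$ of common zeros. There is an identity $P=\sum m_\lambda w_\lambda\partial_\lambda P$ with $m_\lambda\in\Z$. This is clear for a hyperbolic quadratic form, and for $N$ it follows by differentiating $N\circ\rho_\nu=\nu N$. At a point of $\Sigma$ where $s=0$, we have $2\neq0$ and $P(w)\neq0$. Hence $\partial_\lambda P(w)\neq0$ there for some $\lambda\notin\{\lambda_1,\dots,\lambda_4\}$. Moves for such weights do not change $\Sigma$. Using them with general $t\in k$, we make $s$ non-zero on $\Sigma$, one point at a time. A move for $\lambda_5$ with general $t\in k$ then makes $w_5$ non-zero on $\Sigma$, so that $(w_1,\dots,w_5)$ is unimodular. By Suslin's theorem \cite{Sus}, $\mathrm{SL}_5(R)$ is transitive on unimodular rows of length 5 over such a ring.
\end{proof}

\begin{Thm}\label{Tlow} Let $R$ be a ring.
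\begin{enumerate}
\item If $d(R)\le4$, then $\bG(R)$ is transitive on $\bX(R)$. Hence every isotope of $B^s$ with split diagonal is split.
\item Assume that $d(R)\le3$, or that $R$ is finitely generated of dimension $4$ over an algebraically closed field. Then $B'\mapsto K(B')$ is a bijection between the isomorphism classes of isotopes of $B^s$ and those of quadratic \'etale algebras $K$ with $K/R$ free.
\end{enumerate}
\end{Thm}

\begin{proof} (1) Let $(x,y)\in\bX(R)$. By Corollary \ref{Cpivot} and Lemma \ref{Lcell}, we may assume that $x=e$. The last coordinate of $y$ is then $\langle e,y\rangle=1$. Lemma \ref{Lcell}, applied to $\sigma y$, gives $y=\eta'_c(f)$ for some $c$, and $\eta'_c$ fixes $e$.

(2) Any $u\in\bB^\times(R)$ is unimodular. By Corollary \ref{Cpivot} and an application of $\eta_{-b}$, we may assume that $u=(1,a,0,s)$. By Lemma \ref{Lstep}, we may assume that the coefficient of $E_1$ in $a$ is 1. The root elements $g_{\lambda-\lambda_1}(t)$ of $\bH$ then clear the 16 coordinates outside $RE_1\oplus A_0$, so that $a\in E_1+A_0$. Repeating this with $A_0$ and $\bSpin_{10}$, we find that $u$ is equivalent to
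\[u_{s,m}=(1,\ E_1+E_2+mE_3,\ 0,\ s)\]
for some $s,m\in R$ with $s^2+4m\in R^*$. By Corollary \ref{Cquot}, the diagonal of its isotope is $R[\theta]/(\theta^2-s\theta-m)$. These algebras are exactly the quadratic \'etale algebras $K$ with $K/R$ free.

Two generators of such a $K$ differ by substitutions $\theta\mapsto\theta-t$ and $\theta\mapsto\nu\theta$, with $t\in R$ and $\nu\in R^*$. These change $(s,m)$ to $(s-2t,m+st-t^2)$ and to $(\nu s,\nu^2m)$. The first change is realized by \eqref{Emove} with $c=tE_3$, and the second by $\tau_\nu h_{\nu^{-1}}$. So the diagonal determines $u$ up to equivalence, and Theorem \ref{Ttwist} applies.
\end{proof}

\section{Non-isomorphic Isotopes and Zero-Cycles}

\subsection{Dimension Four}
We first show that the bound 3 in Theorem \ref{Tlow} is optimal.

\begin{Prp}\label{Preal} Over $R=\R[t_1,\dots,t_5]/(\sum t_i^2-1)$, the split Brown algebra has two non-isomorphic isotopes with diagonal $R\otimes_\R\C$.
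\end{Prp}

\begin{proof} Over $\R$, the form $N(E_1+w)$ on $A_0$ has signature $(5,5)$. Identify $S^4$ with the vectors of value $-1$ in a negative definite subspace of dimension 5. The tautological vector $w$ gives $u=(1,E_1+w,0,0)\in\bB^\times(R)$. Let $u_0$ be its value at a real base point. Both isotopes have diagonal $R[\theta]/(\theta^2+1)$.

Let $\Gamma$ be the stabilizer of $u_0$ in $\bStr(\R)$. The pairs $(p,\varphi)\in S^4\times\bStr(\R)$ with $\varphi u_0=u(p)$ form a principal $\Gamma$-bundle. By Theorem \ref{Ttwist}, an isomorphism of the two isotopes would give a section of it. The bundle is induced from $\Spin(5)\to S^4$, whose class in $\pi_3(\Spin(4))$ is non-zero since $\pi_4(\Spin(5))$ is finite. It thus suffices to show that $\pi_3(\Spin(4))\to\pi_3(\Gamma)$ is injective.

The Lie algebra of $\Gamma$ is an outer real form of $\E_6$, since the diagonal at $u_0$ is $\C$ and $\sigma$ induces the outer automorphism $\rho\mapsto\rho^\dagger$ of $\bH$. It contains $\so(5,4)$, of real rank 4. The three outer forms have real ranks 0, 2 and 4, so ours is the quasi-split one, with maximal compact subalgebra $\su(6)\oplus\su(2)$. We may take this subalgebra to contain $\so(5)\oplus\so(4)\subset\so(5,4)$. The factor $\so(5)$ acts on $\C^6$ with irreducible summands of dimensions $4,1,1$ or $5,1$. The derived algebra of its centralizer in $\su(6)\oplus\su(2)$ is accordingly $\su(2)\oplus\su(2)$ or $\su(2)$. As it contains $\so(4)$, the first case occurs. So one factor of $\so(4)$ is a standard $\su(2)\subset\su(6)$, and the other is the summand $\su(2)$. The map on $\pi_3$ is therefore bijective.
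\end{proof}

\subsection{An Invariant in $K_0$}
For the rest of the paper we work over a field $k$. Then $\bY$ is the punctured cone over the closed $\bG$-orbit in $\mathbb P(B^s)$, and is closed in the scheme of unimodular vectors. By the last step in the proof of Theorem \ref{Tlow}(1), the stabilizer of $e$ is $\bH\ltimes\eta'_A$. For a $k$-ring $R$, let $\Omega(R)$ be the set of $\bG(R)$-orbits on $\bX(R)$. Two points lie in the same orbit if and only if their fibres in $\bG\to\bX$ are isomorphic $\bH$-torsors.

\begin{Lma}\label{Lhom} The projection $(x,y)\mapsto x$ identifies $\Omega(R)$ with the set of $\bG(R)$-orbits on $\bY(R)$. If $k$ is infinite, $R$ is smooth over $k$ and $x(t)\in\bY(R[t])$, then $x(0)$ and $x(1)$ lie in the same orbit.
\end{Lma}

\begin{proof} Let $x\in\bY(R)$, and write $x=ge$ locally. The groups $g\eta'_Ag^{-1}$ glue to a subgroup of $\bG_R$ that fixes $x$ and is the additive group of a projective module. The fibre of $\bX\to\bY$ at $x$ is a torsor under this group, and is trivial since the base is affine. This gives the first claim.

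The $\bH$-torsor attached to $x(t)$ is Zariski-locally trivial, by Theorem \ref{Tlow}(1) for local rings. For a split simple group over an infinite field and a smooth algebra $R$, every Nisnevich-locally trivial torsor over $R[t]$ is extended from $R$ \cite[Section 3.3]{AHW1}. This gives the second claim.
\end{proof}

Let $(x,y)\in\bX(R)$. The idempotents $x$ and $y$ of $B'=B^{[x+y]}$ give a Peirce decomposition
\begin{equation}\label{EPeirce}
B'=Rx\oplus xB'y\oplus yB'x\oplus Ry,
\end{equation}
whose middle terms are projective of rank 27. We define
\[\kappa:\Omega(R)\to K_0(R),\qquad\kappa(x,y)=27-[yB'x].\]
The stabilizer of $e$ preserves $Re\oplus fB^se$. The quotient of this module by $Re$ thus defines a $\bG$-equivariant vector bundle $\cE$ on $\bY$, and $x^*\cE\simeq yB'x$. At a weight vector of weight $\lambda$, the fibre of $\cE$ has as weights those weights of $B^s$ that differ from $\lambda$ by a root.

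We compute $\kappa$ on a quadric in $\bY$. Take orthogonal vectors $\epsilon_0,\dots,\epsilon_6$ with $|\epsilon_0|^2=\frac12$ and $|\epsilon_i|^2=1$ for $i\geq1$. The weights of $B^s$ are the vectors $\pm\epsilon_0\pm\epsilon_i$ with $i\geq1$, and the vectors $\frac12(\pm\epsilon_1\pm\dots\pm\epsilon_6)$ with an even number of minus signs. Two weights differ by a root if and only if their inner product is $\frac12$. Put $\lambda_{\pm i}=\epsilon_0\pm\epsilon_i$, with basis vectors $v_{\pm i}$ and coordinates $x_{\pm i}$. As in Section 5, the weights of depth at most 4 are $\lambda_1,\dots,\lambda_5$, and those of depth 5 are $\lambda_{\pm6}$.

The span $W$ of the $v_{\pm i}$ is the vector representation of the subgroup $\bSpin_{12}$ with roots $\pm\epsilon_i\pm\epsilon_l$, $1\le i<l\le6$. After adjusting the signs of the $v_{-i}$, its isotropic cone is given by
\begin{equation}\label{Econe}
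x_1x_{-1}+\dots+x_5x_{-5}=x_6x_{-6}.
\end{equation}
The punctured cone is the $\bSpin_{12}$-orbit of $e=v_1$, so it lies in $\bY$. Moreover, \eqref{Econe} holds on all of $\bY$. Indeed, the difference of its two sides vanishes on the line through $e$ and is invariant under all negative root groups, so it vanishes on the big cell.

Let $\bQ$ be the smooth affine quadric of triples $\xi=(p,p',z)\in\mathbb A^5\times\mathbb A^5\times\mathbb A^1$ with $\sum p_ip'_i=z(1-z)$. We embed it in $\bY$ by
\[\xi\mapsto\sum_{i=1}^5(p_iv_i+p'_iv_{-i})+zv_6+(1-z)v_{-6}.\]
For $\xi\in\bQ(R)$, let $I(\xi)$ be the ideal $(p_1,\dots,p_5,z)$. The $p_i$ generate $I(\xi)/I(\xi)^2$.

\begin{Rk}\label{Rideal} Conversely, let $R$ be noetherian, let $I$ be an ideal, and let $p_1,\dots,p_5\in I$ generate $I/I^2$. Then $I/(p)$ equals its square, so it is generated by a unique idempotent. Any lift $z$ of this idempotent has $z(1-z)\in(p)$. Hence $I=I(\xi)$ for some $\xi=(p,p',z)\in\bQ(R)$.
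\end{Rk}

\begin{Lma}\label{LK} Let $R$ be a smooth domain of dimension $5$ over $k$, and let $\xi\in\bQ(R)$ be such that $R/I(\xi)$ is artinian. Then $\kappa(\xi)=[R/I(\xi)]$.
\end{Lma}

\begin{proof} Let $\bT$ be the maximal torus of the subgroup $\bSpin_{10}\subset\bSpin_{12}$ fixing $v_{\pm6}$. Let $\Lambda$ be its representation ring, and $t_i\in\Lambda$ the character $\epsilon_i$. The locus $p=0$ in $\bQ$ is the disjoint union of two $\bT$-modules $Z_0$ and $Z_1$, given by $z=0$ and $z=1$. Its complement is a torsor under an equivariant vector bundle over $(\mathbb A^5\setminus0)\times\mathbb A^1$. By localization and homotopy invariance in equivariant $K$-theory \cite{Tho}, the $\Lambda$-module $K_0^\bT(\bQ)$ is generated by $1$, $[\cO_{Z_0}]$ and $[\cO_{Z_1}]$. The Koszul complex on $p$ shows that $[\cO_{Z_0}]+[\cO_{Z_1}]\in\Lambda\cdot1$. Hence
\[[\cE|_\bQ]=\chi+\chi'[\cO_{Z_0}]\qquad\text{for some }\chi,\chi'\in\Lambda.\]
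We restrict this to the fixed points $v_6\in Z_1$ and $v_{-6}\in Z_0$. At each, the fibre of $\cE$ has the $\bT$-weights $0,\pm\epsilon_1,\dots,\pm\epsilon_5$ and sixteen weights $\frac12(\pm\epsilon_1\pm\dots\pm\epsilon_5)$. The number of minus signs is even at $v_6$ and odd at $v_{-6}$. Thus $\chi$ has rank 27, and
\[\chi'\prod_{i=1}^5(1-t_i^{-1})=-\prod_{i=1}^5(t_i^{1/2}-t_i^{-1/2}).\]
So $\chi'=-(t_1\cdots t_5)^{1/2}$, and $[\cE|_\bQ]=27-[\cO_{Z_0}]$ in $K_0(\bQ)$.

Near $Z_0$, the sheaf $\cO_{Z_0}$ is resolved by the Koszul complex on $p$. At each maximal ideal containing $I(\xi)$, the $p_i$ generate $I(\xi)$ and hence form a regular sequence. Therefore $\xi^*[\cO_{Z_0}]=[R/I(\xi)]$.
\end{proof}

It follows that the bound 4 in Theorem \ref{Tlow} is optimal in every characteristic.

\begin{Cor}\label{Cfive} Let $k$ have a field extension of degree $7$, as every prime field does. There is a smooth $k$-ring of dimension $5$ over which $B^s$ has a non-split isotope with split diagonal.
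\end{Cor}

\begin{proof} Restrict the norm of the extension to a subspace of dimension 6. This defines a hypersurface in $\mathbb P^5$; let $R$ be the coordinate ring of its complement. The norm stays anisotropic over extensions of degree prime to 7, so all closed points of the hypersurface have degree divisible by 7. The degree thus induces a homomorphism $\CH_0(R)\to\Z/7\Z$. If $\m$ is a rational point, then $c_5([R/\m])=4!\,[\m]$ by Riemann--Roch without denominators \cite[15.3]{Ful}. As $7\nmid24$, we get $[R/\m]\neq0$ in $K_0(R)$. By Remark \ref{Rideal} and Lemma \ref{LK}, some point of $\bX(R)$ has $\kappa\neq0$. Its isotope has a Peirce component that is not stably free, so it is not split.
\end{proof}

\subsection{Classification in Dimension Five}
Let now $k$ be algebraically closed, and let $R$ be a smooth domain of dimension 5 over $k$. Call an ideal $I$ \emph{admissible} if $R/I$ is artinian (possibly zero) and $I/I^2$ is generated by five elements. Then $I$ is a local complete intersection, and $I/I^2$ is free of rank 5 over $R/I$. We use two results from \cite[Section 2 and Corollary 3.4]{Mur}; see also \cite{Kri}.
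\begin{itemize}
\item[(M1)] The group $\CH_0(R)$ is torsion-free, and $[\m]\mapsto[R/\m]$ embeds it in $K_0(R)$.
\item[(M2)] An admissible ideal $I$ with $[R/I]=0$ is generated by five elements.
\end{itemize}
We view $\CH_0(R)$ as a subgroup of $K_0(R)$. The first step is to move each orbit onto the quadric.

\begin{Lma}\label{Lred} Every $\bG(R)$-orbit on $\bY(R)$ contains a point $\xi\in\bQ(R)$ with $I(\xi)$ admissible.
\end{Lma}

\begin{proof} For $x\in\bY(R)$, put $J=(x_1,\dots,x_5)$, $I=(J,x_6)$ and $I'=(J,x_{-6})$. By Lemma \ref{Lgen}, we may assume that $R/I$ is artinian and that $I+I'=R$. We use twice the following observation: if the first entry of a pair is a unit modulo an ideal, then elementary operations on the pair make it congruent to 1.

The root elements for $\pm(\epsilon_5-\epsilon_6)$ fix $x_1,\dots,x_4$, and act by elementary operations on $(x_5,x_6)$ and on $(x_{-6},x_{-5})$. They preserve $I$, so we can arrange that $x_{-6}\equiv1\bmod I$. From now on $J$, $I$ and $I'$ denote the ideals of the vector so obtained. We have $I+I'=R$, and $I\cap I'=J$ by \eqref{Econe}.

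Let $\lambda=\frac12(\epsilon_1+\dots+\epsilon_6)$. The root $\beta=\lambda_6-\lambda$ is orthogonal to $\lambda_1,\dots,\lambda_5$ and $\lambda_{-6}$. So the root elements for $\pm\beta$ fix $x_1,\dots,x_5,x_{-6}$, and act by elementary operations on $(x_6,x_\lambda)$. We can thus arrange that $x_6\equiv1\bmod I'$. By \eqref{Econe} we still have $x_6x_{-6}\in J$, so the new $x_6$ lies in $I$. It follows that $(J,x_6)=I$ and $x_6+x_{-6}\equiv1\bmod J$.

Write $x=x'+x''+x'''$ according to the coefficient $1$, $0$ or $-1$ of $\epsilon_0$ in the weights, and put $x(t)=x'+tx''+t^2x'''$. For invertible $t$, this is obtained from $x$ by a scalar and a cocharacter of $\bG$, so it lies in $\bY$. As $x'$ is unimodular and $\bY$ is closed among unimodular vectors, $x(t)\in\bY(R[t])$. By Lemma \ref{Lhom}, we may replace $x$ by $x'\in W$. Finally, the root elements for $\epsilon_6-\epsilon_i$, $1\le i\le5$, preserve $W$, fix $x_1,\dots,x_5,x_{-6}$, and add any element of $J$ to $x_6$. So we can achieve $x_6+x_{-6}=1$. The result is a point of $\bQ(R)$ with ideal $I$.
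\end{proof}

Let \emph{homotopy} be the equivalence relation on $\bQ(R)$ generated by $\xi(0)\sim\xi(1)$ for $\xi\in\bQ(R[t])$. The next lemma is essentially the known comparison of homotopy classes, Euler class groups and Chow groups \cite{AF,BS}. We derive it from (M2) by the methods of those papers, so as to cover all characteristics.

\begin{Lma}\label{LEuler} Every element of $\CH_0(R)$ equals $[R/I]$ for an admissible ideal $I$. If $\xi_1,\xi_2\in\bQ(R)$ have admissible ideals $I_1,I_2$ with $[R/I_1]=[R/I_2]$, then $\xi_1$ and $\xi_2$ are homotopic.
\end{Lma}

\begin{proof} We begin with three observations.

(a) \emph{Homotopy classes.} Let $I$ be admissible, let $\omega$ be a basis of $I/I^2$, and let $\xi$ be obtained from a lift $p$ of $\omega$ as in Remark \ref{Rideal}. Two choices of $p'$ are joined by a line. Two choices of $z$, or of $p$, are joined by a line along which the remaining data can be chosen over $R[t]$, by the same remark. Hence the homotopy class $[I,\omega]$ of $\xi$ is well defined. Applying the remark to $I[t]$ also shows that $[I,\omega g(0)]=[I,\omega g(1)]$ for $g\in\mathrm{GL}_5((R/I)[t])$. As $R/I$ is artinian, $\mathrm{SL}_5(R/I)$ is generated by elementary matrices. So $[I,\omega g]=[I,\omega]$ whenever $\det g-1$ is nilpotent.

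(b) \emph{Residual ideals.} Given $(I,\omega)$ and a finite set $\Sigma$ of maximal ideals, choose a lift $p$ of $\omega$ that is congruent to 1 at the members of $\Sigma$ not containing $I$. By prime avoidance, we can adjust the $p_i$ one at a time, keeping these congruences, so that $\dim R/(p_1,\dots,p_i)\le5-i$. Then $(p)=I\cap I'$, where $I'$ is admissible and comaximal with $I$ and with the members of $\Sigma$. The Koszul complex gives $[R/I']=-[R/I]$. Thus the classes of admissible ideals are closed under negation and addition, which proves the first claim. Note also that whenever $(p)=I\cap I'$ with $I$ and $I'$ admissible and comaximal, the involution $\iota(p,p',z)=(p,p',1-z)$ of $\bQ$ interchanges $[I,p]$ and $[I',p]$.

(c) \emph{Change of generators.} Let $J=(c_1,\dots,c_5)$ be admissible, and let $\nu\in R$ be a unit modulo $J$. Over $R/(c_3,c_4,c_5)$, the row $(\nu^2,c_2,-c_1)$ is unimodular. Since its first entry is a square, it is the first row of a matrix $g$ of determinant 1 \cite{ST}. Then $g(0,c_1,c_2)^t=(0,c_1',c_2')^t$, and the lower right $2\times2$ block of $g$ has determinant $\nu^{-2}$ modulo $J$. Lifting this block to $R$, we obtain generators $(c'_1,c'_2,c_3,c_4,c_5)$ of $J$ that differ from $c$ by a matrix of determinant $\nu^{-2}$ modulo $J$. As $k$ is algebraically closed, every unit of $R/\sqrt J$ is a square. So any basis of $J/J^2$ is induced by generators of $J$, up to a matrix whose determinant is 1 modulo nilpotents.

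Now let $\xi_i$ have class $[I_i,\omega_i]$. By (b), choose a lift $p$ of $\omega_1$ with $(p)=I_1\cap I'$, where $I'$ is comaximal with $I_1$ and $I_2$. The ideal $J=I_2\cap I'$ is admissible, and $[R/J]=[R/I_2]-[R/I_1]=0$. By (M2), (c) and (a), it has generators $c=(c_1,\dots,c_5)$ with $[I_2,c]=[I_2,\omega_2]$ and $[I',c]=[I',p]$. Hence
\[[I_1,\omega_1]=\iota[I',p]=\iota[I',c]=[I_2,\omega_2].\qedhere\]
\end{proof}

\begin{Thm}\label{Tchow} Let $R$ be a smooth domain of dimension $5$ over an algebraically closed field. Then $\kappa$ is a bijection
\[\Omega(R)=\ker\big(H^1(R,\bH)\to H^1(R,\bG)\big)\longrightarrow\CH_0(R).\]
It induces a bijection between the isomorphism classes of isotopes of $B^s$ with split diagonal and $\CH_0(R)/\{\pm1\}$.
\end{Thm}

\begin{proof} By Lemmata \ref{Lred} and \ref{LK}, $\kappa$ takes values in $\CH_0(R)$. It is surjective by Lemma \ref{LEuler} and Remark \ref{Rideal}. Two orbits with the same invariant contain homotopic points of $\bQ(R)$, by Lemmata \ref{Lred} and \ref{LEuler}, so they coincide by Lemma \ref{Lhom}.

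By Remark \ref{RX}, the isotopes in question are those attached to $\bX(R)$. The involution $(x,y)\mapsto(\sigma y,\sigma x)$ of $\bX$ preserves the isomorphism class of the isotope and interchanges the middle terms of \eqref{EPeirce}. Since the module $B'=B^s$ is free of rank 56, it changes the sign of $\kappa$.

Conversely, suppose that $(x,y)$ and $(x',y')$ have isomorphic isotopes. By Theorem \ref{Ttwist}, an isomorphism is an element $\varphi\in\bStr(R)$. It respects the diagonals, and $R$ is a domain, so it maps $(x,y)$ to $(x',y')$ or to $(y',x')$. After applying the involution to $(x',y')$ and replacing $\varphi$ by $\sigma\varphi$ if necessary, we are in the first case. Then $\mu(\varphi)=1$, so the two points lie in the same $\bG(R)$-orbit.
\end{proof}

\begin{Cor} Over $R=\C[t_1,\dots,t_6]/(\sum t_i^7-1)$, the split Brown algebra has infinitely many pairwise non-isomorphic isotopes $B^{[u]}$ with $q(u)=1$. Over noetherian $\C$-rings of smaller dimension, all such isotopes are split.
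\end{Cor}

\begin{proof} The projective closure of the fivefold is smooth and carries a non-zero holomorphic 5-form. By the theorem of Mumford and Roitman \cite[Chapter 10]{Voi}, its group of zero-cycles is not supported on a divisor. So $\CH_0(R)$ is non-zero, and it is infinite by (M1). The claims follow from Corollary \ref{Cquot}(2) and Theorems \ref{Tchow} and \ref{Tlow}.
\end{proof}

\begin{thebibliography}{AHW2}

\bibitem[AH]{AH} B.\ N.\ Allison and W.\ Hein, \emph{Isotopes of some nonassociative algebras with involution}, J.\ Algebra 69 (1981).

\bibitem[Als]{Als} S.\ Alsaody, \emph{Groups of type $\E_6$ and $\E_7$ over rings via Brown algebras and related torsors}, arXiv:2210.15924.

\bibitem[AD]{AD} S.\ Alsaody and J.\ Desmet, \emph{Groups of type $\E_8$ over rings via TKK-algebras and their extremal elements}, arXiv:2606.26791.

\bibitem[AG]{AG} S.\ Alsaody and P.\ Gille, \emph{Isotopes of octonion algebras, $\mathrm G_2$-torsors and triality}, Adv.\ Math.\ 343 (2019).

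\bibitem[AF]{AF} A.\ Asok and J.\ Fasel, \emph{Euler class groups and motivic stable cohomotopy}, J.\ Eur.\ Math.\ Soc.\ 24 (2022).

\bibitem[AHW1]{AHW1} A.\ Asok, M.\ Hoyois and M.\ Wendt, \emph{Affine representability results in $\mathbb A^1$-homotopy theory, II: Principal bundles and homogeneous spaces}, Geom.\ Topol.\ 22 (2018).

\bibitem[AHW2]{AHW2} A.\ Asok, M.\ Hoyois and M.\ Wendt, \emph{Generically split octonion algebras and $\mathbb A^1$-homotopy theory}, Algebra Number Theory 13 (2019).

\bibitem[BS]{BS} S.\ M.\ Bhatwadekar and R.\ Sridharan, \emph{The Euler class group of a Noetherian ring}, Compositio Math.\ 122 (2000).

\bibitem[Bro]{Bro} R.\ B.\ Brown, \emph{Groups of type $\E_7$}, J.\ Reine Angew.\ Math.\ 236 (1969).

\bibitem[Ful]{Ful} W.\ Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[Gar]{Gar} R.\ S.\ Garibaldi, \emph{Structurable algebras and groups of type $\E_6$ and $\E_7$}, J.\ Algebra 236 (2001).

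\bibitem[GPR1]{GPR} S.\ Garibaldi, H.\ P.\ Petersson and M.\ L.\ Racine, \emph{Albert algebras over $\Z$ and other rings}, Forum Math.\ Sigma 11 (2023).

\bibitem[GPR2]{GPR2} S.\ Garibaldi, H.\ P.\ Petersson and M.\ L.\ Racine, \emph{Albert Algebras over Commutative Rings}, Cambridge Univ.\ Press, 2024.

\bibitem[Gil]{Gil} P.\ Gille, \emph{Octonion algebras over rings are not determined by their norms}, Canad.\ Math.\ Bull.\ 57 (2014).

\bibitem[Kri]{Kri} A.\ Krishna, \emph{Murthy's conjecture on 0-cycles}, arXiv:1511.04221.

\bibitem[Kru]{Kru} S.\ Krutelevich, \emph{Jordan algebras, exceptional groups, and Bhargava composition}, J.\ Algebra 314 (2007).

\bibitem[Mur]{Mur} M.\ P.\ Murthy, \emph{Zero cycles and projective modules}, Ann.\ of Math.\ 140 (1994).

\bibitem[Plo]{Plo} E.\ Plotkin, \emph{On the stability of the $K_1$-functor for Chevalley groups of type $\E_7$}, J.\ Algebra 210 (1998).

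\bibitem[Ric]{Ric} R.\ W.\ Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull.\ London Math.\ Soc.\ 9 (1977).

\bibitem[Sme1]{Sme1} M.\ Smet, \emph{Cubic norm pairs and hermitian cubic norm structures}, arXiv:2501.10426.

\bibitem[Sme2]{Sme2} M.\ Smet, \emph{Hermitian cubic norm structures and groups of relative rank one}, arXiv:2506.14509.

\bibitem[Ste]{Ste} M.\ R.\ Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan.\ J.\ Math.\ 4 (1978).

\bibitem[Sus]{Sus} A.\ A.\ Suslin, \emph{A cancellation theorem for projective modules over algebras}, Dokl.\ Akad.\ Nauk SSSR 236 (1977).

\bibitem[ST]{ST} R.\ G.\ Swan and J.\ Towber, \emph{A class of projective modules which are nearly free}, J.\ Algebra 36 (1975).

\bibitem[Tho]{Tho} R.\ W.\ Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in Algebraic Topology and Algebraic $K$-Theory, Ann.\ of Math.\ Stud.\ 113, 1987.

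\bibitem[Voi]{Voi} C.\ Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge Univ.\ Press, 2003.

\end{thebibliography}

\end{document}
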